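\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Gs}{\Gamma_{\rm shock}}
\allowdisplaybreaks

\begin{document}

\title[Rigidity of Pseudo-Sonic Curves]{Rigidity of Pseudo-Sonic Curves in Self-Similar Potential Flow and Regular Shock Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pseudo-sonic curve of a two-dimensional self-similar potential flow whose supersonic part is not assumed to be uniform. We first prove that, if the velocity gradient jumps at one point of a connected sonic curve, then the curve is a circular arc, the jump equals $1/(\gamma+1)$ along all of it, and the flow is exactly uniform on one side. We then consider regular shock reflection. Suppose that the incoming flow and the data on the sonic curve are $C^1$-close to those of a uniform configuration, and that the supersonic velocity gradient on the sonic curve is bounded by some $\kappa<1/(\gamma+1)$. We prove that the sonic curve is a circular arc and that the supersonic flow is uniform near it. The constant $1/(\gamma+1)$ is optimal, and no closeness is assumed in the subsonic region. For $C^2$-small perturbations of the supersonic state, this removes a sign condition required by Chen, Feldman, Gao, and Xiang and strengthens their conclusion. We also construct exact solutions whose sonic curves are logarithmic spirals. They show that local $C^2$-closeness on one side does not by itself force a circle.
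\end{abstract}

\maketitle

\section{Introduction}
This paper is about the shape of the pseudo-sonic curve of a two-dimensional self-similar potential flow. The question comes from regular shock reflection by a wedge. There the pseudo-sonic curve is part of the boundary of the elliptic region, and the existence theory uses the fact that it is a known circular arc. From now on we drop the prefix ``pseudo'' from the words sonic, subsonic, and supersonic.

For a uniform incoming flow, global regular reflections were constructed by Chen and Feldman \cite{CF10,CF18}. Elling and Liu \cite{EL08} treated the related problem of supersonic flow onto a wedge. Bae, Chen, and Feldman \cite{BCF} proved that the velocity gradient jumps by $1/(\gamma+1)$ across the sonic arc; see \cite{Bae} for a comparison with sonic interfaces that carry no jump.

Non-uniform incoming flows were taken up by Chen, Feldman, Gao, and Xiang \cite{CFGX}. They call a sonic point \emph{exceptional} if the pseudo-velocity is normal to the curve there, and they show that a curve of exceptional points is a circular arc. Their main conclusion is that the sonic curve stays circular under perturbations that are $C^2$-small on one of its sides. On the supersonic side \cite[Theorem 8.2]{CFGX}, they require both characteristic derivatives of the sonic speed to have one common sign along the supersonic part of the reflected shock. A small perturbation need not satisfy this condition. On the subsonic side \cite[Theorem 8.1]{CFGX}, their hypotheses are local conditions on the Hessian.

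Our main result, Theorem \ref{thm:main}, needs no sign condition and has a stronger conclusion. Fix $\kappa<1/(\gamma+1)$. Consider a reflection whose incoming flow is $C^1$-close to a uniform state (1) along the transonic shock. Suppose that, along the sonic curve, the potential is $C^1$-close to state (2) and the supersonic velocity gradient has norm at most $\kappa$. Then \emph{the sonic curve is a circular arc, and the supersonic flow is exactly uniform near it}. We assume neither closeness nor monotonicity in the subsonic region, and the constant $1/(\gamma+1)$ is optimal.

The proof rests on two local results. Theorem \ref{thm:rigid} classifies the sonic curves that carry a jump of the velocity gradient, with no smallness assumption. Theorem \ref{thm:local} shows that $C^0$ information on the subsonic side forces such a jump. In addition, Theorem \ref{thm:exc} removes the growth hypotheses from \cite[Theorems 2.5 and 8.2]{CFGX}. In the opposite direction, Theorem \ref{thm:spiral} gives solutions with spiral sonic curves that are arbitrarily $C^2$-close to solutions with a circular one. In particular, \cite[Theorem 8.1]{CFGX} fails as a local statement; see Remark \ref{rem:81}. Like \cite{CFGX}, we study given piecewise $C^2$ solutions and do not address their existence. We also leave open whether closeness on the subsonic side alone suffices in the global problem; see Remark \ref{rem:open}.

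Several ingredients come from earlier work. It is classical that weak discontinuities lie on characteristics \cite{CoF} and that their amplitude obeys a Riccati equation \cite{Wh}; identity \eqref{eq:quant} is a self-similar form of that equation. The computation in \S3 is the one behind the ellipticity principle of Elling and Liu \cite{EL05}. The quadratic bounds in \S5 are modeled on \cite{BCF}. The minimum principle at the shock in Lemma \ref{lem:min} is an approximate version of an argument of Elling \cite{El}. Spiral reductions are standard in the group analysis of gas dynamics \cite{Ov,Kh}.

The local theorems are stated in \S2 and proved in \S3--\S6. The reflection problem is treated in \S7.

\section{Self-Similar Potential Flow and the Local Theorems}

\subsection{The equation}
Fix $\gamma>1$ and a constant $K$, and put $a:=\gamma+1$. The pseudo-velocity potential $\varphi(z)$, $z=(\xi,\eta)$, satisfies
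\begin{equation}\label{eq:pf}
\di(\rho D\varphi)+2\rho=0,\qquad \rho=h^{\frac1{\gamma-1}},\qquad h=K-\varphi-\tfrac12|D\varphi|^2 .
\end{equation}
We write
\[
w=D\varphi,\quad q=|w|,\quad c^2=(\gamma-1)h,\quad M=q/c,\quad H=D^2\varphi+I,\quad A=c^2I-w\otimes w .
\]
The velocity is $w+z$, and $H$ is its gradient. We denote by $|H|$ the operator norm. For $C^2$ functions with $c>0$, equation \eqref{eq:pf} is equivalent to
\begin{equation}\label{eq:nd}
A:H=0 .
\end{equation}
The flow is subsonic if $q<c$, that is, if
\begin{equation}\label{eq:sub}
q^2<\tfrac{2(\gamma-1)}{a}(K-\varphi).
\end{equation}
It is supersonic if $q>c$. Where $w\ne0$, we set $e=w/q$.

A \emph{uniform state} has the form $\varphi_2=-\frac12|z-O|^2+{\rm const}$. It has constant velocity $O$ and constant sonic speed $c_2$, and its sonic circle is $|z-O|=c_2$. Whenever a uniform state $\varphi_2$ is fixed, we use the scaling invariance of \eqref{eq:pf} to arrange $c_2=1$; this does not change $H$. We then take polar coordinates $(r,y)$ centered at $O$ and set
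\[
x=1-r,\qquad \psi=\varphi-\varphi_2,\qquad\text{so that } H=D^2\psi .
\]

Our standing hypothesis is essentially that of \cite{CFGX}.
\begin{enumerate}
\item[(H)] $\Gamma$ is a connected $C^1$ curve without endpoints that divides an open set $\Omega$ into open sets $\Omega^\pm$, one on each side. The function $\varphi\in C^1(\Omega)$ has $c>0$. Its restrictions to $\Omega^\pm$ are solutions of class $C^2(\Omega^\pm\cup\Gamma)$, subsonic in $\Omega^+$ and supersonic in $\Omega^-$.
\end{enumerate}
Thus $q=c$ on $\Gamma$. The one-sided limits of $H$ on $\Gamma$ are denoted by $H^\pm$.

\subsection{Structure of sonic curves}
The first theorem characterizes exceptional points. Let $\partial^\perp=w^\perp\cdot D$.

\begin{thm}\label{thm:exc}
Assume {\rm(H)}, and let $\Gamma$ be $C^{1,1}$ near $Q\in\Gamma$. Then $\partial^\perp c(Q)$ has the same value from both sides, and it vanishes if and only if $Q$ is exceptional.
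\end{thm}

\begin{rem}
In \cite[Theorem 2.5]{CFGX}, the implication from $\partial^\perp c(Q)=0$ to exceptionality is proved under an additional growth condition. The proof of \cite[Theorem 8.2]{CFGX} uses its growth hypothesis only to invoke that theorem. The hypothesis can therefore be dropped there as well.
\end{rem}

The second theorem describes all weak discontinuities on sonic curves.

\begin{thm}\label{thm:rigid}
Assume {\rm(H)}.
\begin{enumerate}[\rm(i)]
\item If $H^+\neq H^-$ at one point of $\Gamma$, then $H^+\ne H^-$ on all of $\Gamma$, and every point of $\Gamma$ is exceptional.
\item If every point of $\Gamma$ is exceptional, then $\Gamma$ lies on the sonic circle of a uniform state $\varphi_2$ with $\varphi=\varphi_2$ and $D\varphi=D\varphi_2$ on $\Gamma$. On each side, either $\varphi\equiv\varphi_2$ near $\Gamma$, or $H=\frac1{\gamma+1}e\otimes e$ along $\Gamma$.
\end{enumerate}
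In particular, $D^2\varphi$ jumps somewhere on $\Gamma$ if and only if the flow near $\Gamma$ is uniform on exactly one side.
\end{thm}

The third theorem gives a condition under which the jump must be present.

\begin{thm}\label{thm:local}
Fix a uniform state $\varphi_2$ and constants $R\in(0,\frac15)$, $\kappa\in(0,\frac1{\gamma+1})$, and $\delta>0$. There is $\eps>0$ with the following property. Assume {\rm(H)}. Suppose that $\Gamma$ contains a graph $\Gamma'=\{x=g(y),\,|y|<R\}$ and that $\RR=\{g(y)<x<R,\,|y|<R\}\subset\Omega^+$. If
\begin{gather}
|\psi|+|D\psi|\le\eps\quad\text{and}\quad |H^-|\le\kappa\qquad\text{on }\Gamma',\label{eq:loc1}\\
\inf_{\RR}\psi\ge-\eps,\qquad \sup_{\RR}\psi\ge\delta,\label{eq:loc2}
\end{gather}
then
\begin{equation}\label{eq:C}
\begin{gathered}
\text{$\Gamma$ is a circular arc, the flow in $\Omega^-$ is uniform near $\Gamma$,}\\
\text{and $H^+=\tfrac1{\gamma+1}\,e\otimes e$ on $\Gamma$.}
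\end{gathered}
\end{equation}
\end{thm}

The reflections constructed in \cite{CF10,CF18} have $\psi\ge0$ and $\psi\not\equiv0$ near the sonic arc. Hence \eqref{eq:loc2} holds for any solution that is uniformly close to one of them on the subsonic side of a single sonic point.

The last theorem shows the limits of these results.

\begin{thm}\label{thm:spiral}
Fix a uniform state $\varphi_2$. There are a box $\mathcal B=\{|x|<R,\,|y|<R\}$ and two families of solutions $\varphi_{\rm I}^\omega,\varphi_{\rm II}^\omega\in C^2(\overline{\mathcal B})$, defined for small $|\omega|$ and continuous in $\omega$ in that norm, with the following properties.
\begin{enumerate}[\rm(i)]
\item Each solution satisfies {\rm(H)} in $\mathcal B$, and its sonic curve is a logarithmic spiral $r=r_\omega\exp(\omega y)$, where $r_\omega\to1$ as $\omega\to0$. For $\omega\ne0$, no sonic point is exceptional.
\item $\varphi_{\rm I}^\omega$ is analytic in $(z,\omega)$, and $\varphi_{\rm I}^0=\varphi_2$.
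\item $\varphi_{\rm II}^0$ is radial. On $r=1$ it satisfies $\psi=0$, $D\psi=0$, and $H=\frac1{\gamma+1}e\otimes e$.
\end{enumerate}
\end{thm}

The family $\varphi_{\rm I}^\omega$ shows that the second condition in \eqref{eq:loc2} cannot be dropped. The family $\varphi_{\rm II}^\omega$ shows that, for any $\kappa>\frac1{\gamma+1}$, the sonic curve in Theorem \ref{thm:local} need not be circular.

\begin{rem}\label{rem:81}
Theorem 8.1 of \cite{CFGX} asserts that $Q$ is exceptional under two conditions. First, $e\cdot H^+e\ge4a_2>0$ at $Q$. Second, the other entries of $H^+(Q)$, and the angle between $e$ and the normal, lie below certain thresholds. These thresholds are said to be determined by $a_2$, by the radius of a ball about $Q$, and by the $C^{1,1}$-norm of $\Gamma$ and the $C^{1,\alpha}$-norm of $\varphi$ in that ball. Neither the shock conditions nor the wedge conditions are used.

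For $\varphi_{\rm II}^\omega$ we may fix $a_2$ and the radius. The norms stay bounded, while the entries and the angle tend to zero with $\omega$. Hence the assertion is false if the thresholds depend only on bounds for those norms. In the underlying proof \cite[\S7]{CFGX}, the threshold is limited by a constant $b$ that depends on the angle and tends to zero with it.
\end{rem}

\section{Proof of Theorem \ref{thm:exc} for the Exceptional Points}
Let $\LL f=A:D^2f$ and $G=q^2-c^2=2(K-\varphi)-ah$. Then
\begin{equation}\label{eq:grad}
Dh=-Hw,\qquad DG=(aH-2I)w .
\end{equation}
Let $H_{11},H_{12},H_{22}$ be the entries of $H$ in the frame $(e,e^\perp)$. Equation \eqref{eq:nd} reads
\begin{equation}\label{eq:H22}
H_{22}=-(1-M^2)H_{11}.
\end{equation}
Subsonic $C^2$ solutions are smooth, by interior elliptic regularity \cite{GT}.

\begin{lem}\label{lem:id}
In the subsonic region, each component $u$ of the velocity satisfies
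\begin{equation}\label{eq:vel}
\LL u=\mathbf b\cdot Du,\qquad \mathbf b=(\gamma-1)(\tr H)w+2Hw-2w .
\end{equation}
Moreover, $\LL\varphi=-c^2(2-M^2)$ and, where $w\neq0$,
\begin{equation}\label{eq:Lh}
\LL h=c^2\big(2M^2H_{11}-(\gamma M^4-M^2+2)H_{11}^2-(M^2+2)H_{12}^2\big).
\end{equation}
\end{lem}

\begin{proof}
Differentiate \eqref{eq:nd}, using $\partial_kA=(\gamma-1)(\partial_kh)I-\partial_kw\otimes w-w\otimes\partial_kw$ and $Dw=H-I$. This gives \eqref{eq:vel}. Next, $\LL\varphi=-\tr A=-c^2(2-M^2)$. Let $u_1,u_2$ be the components of the velocity. Differentiating $Dh=-Hw$ gives
\begin{align*}
\LL h&=-\textstyle\sum_kw_k\LL u_k-A:H^2\\
&=2w\cdot Hw-(\gamma-1)(\tr H)\,w\cdot Hw-|Hw|^2-c^2\tr H^2 .
\end{align*}
Inserting \eqref{eq:H22} yields \eqref{eq:Lh}.
\end{proof}

Let $\mathbf n$ and $\tau$ be the unit normal and tangent of $\Gamma$. Since $w$ is continuous across $\Gamma$, we have $(H^+-H^-)\tau=0$. By symmetry of $H^\pm$, by \eqref{eq:nd}, and since $q=c$ on $\Gamma$,
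\begin{equation}\label{eq:jump}
H^+-H^-=j\,\mathbf n\otimes\mathbf n,\qquad 0=j\big(c^2-(w\cdot\mathbf n)^2\big)=j\,(w\cdot\tau)^2,
\end{equation}
with $j$ continuous. Thus $j\ne0$ only at exceptional points.

\begin{proof}[Proof of Theorem {\rm\ref{thm:exc}}]
By \eqref{eq:jump}, $H_{12}^+=H^-_{12}$. By \eqref{eq:grad}, $\partial^\perp c$ is a nonzero multiple of $H_{12}$. Since $G=0$ on $\Gamma$, the limit of $DG$ from $\Omega^+$ satisfies
\begin{equation}\label{eq:tan}
0=q^{-1}\tau\cdot DG=(aH^+_{11}-2)\,\tau\cdot e+aH_{12}\,\tau\cdot e^\perp .
\end{equation}
If $Q$ is exceptional, this gives $H_{12}(Q)=0$.

Conversely, suppose that $H_{12}(Q)=0$ and $\tau\cdot e\ne0$ at $Q$. Then \eqref{eq:tan} gives $H_{11}^+(Q)=2/a$, so $DG(Q)=0$. By Lemma \ref{lem:id}, the function $\LL G=-2\LL\varphi-a\LL h$ extends continuously from $\Omega^+$ to $Q$, with value $2c^2(Q)$. Choose a disc $B_\varrho(z_0)\subset\Omega^+$ with $Q$ on its boundary, so small that $\LL G\ge c^2(Q)$ in it. For small $\sigma>0$, the function $G+\sigma(\varrho^2-|z-z_0|^2)$ is a strict subsolution of $\LL$ and is nonpositive on the boundary of the disc. It is therefore nonpositive inside. This forces $DG(Q)\ne0$, a contradiction.
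\end{proof}

\section{Proof of Theorem \ref{thm:rigid} for the Weak Discontinuities}
We first record the equation near the sonic circle of a uniform state. In the orthonormal polar frame,
\begin{equation}\label{eq:polar}
\begin{gathered}
H_{rr}=\psi_{xx},\qquad H_{r\theta}=-\frac{\psi_{xy}}r-\frac{\psi_y}{r^2},\qquad H_{\theta\theta}=\frac{\psi_{yy}}{r^2}-\frac{\psi_x}r,\\
A_{rr}=1-r^2-ar\psi_x-\frac a2\psi_x^2-(\gamma-1)\Big(\psi+\frac{\psi_y^2}{2r^2}\Big),\\
A_{r\theta}=(r+\psi_x)\frac{\psi_y}r,\qquad A_{\theta\theta}=1+O(|\psi|+|D\psi|).
\end{gathered}
\end{equation}
Let $A_0$ be the matrix $A$ of the uniform state. For bounded $D\psi$,
\begin{equation}\label{eq:L0}
\begin{gathered}
|A-A_0|\le C(|\psi|+|D\psi|),\\
\LL_0f:=A_0:D^2f=(1-r^2)f_{xx}+r^{-2}f_{yy}-r^{-1}f_x .
\end{gathered}
\end{equation}
Under the rescaling
\begin{equation}\label{eq:scale}
\Psi(X,Y)=d^{-2}\psi\big(dX,\,y_0+\sqrt d\,Y\big),
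\end{equation}
the expression $d^{-1}A:H$ becomes a quasilinear operator $\NN_d[\Psi]$. As $d\to0$, its coefficients converge, with all derivatives and on bounded sets of $(X,\Psi,D\Psi)$, to those of
\[
\NN_0[\Psi]=(2X-a\Psi_X)\Psi_{XX}+\Psi_{YY}-\Psi_X .
\]

The first assertion of the next lemma is \cite[Theorem 2.1(ii) and Remark 2.1]{CFGX}. We include a short proof that needs only $\Gamma\in C^1$.

\begin{lem}\label{lem:quant}
Let $\Gamma_0$ be an open subarc of $\Gamma$ consisting of exceptional points. Then $\Gamma_0$ lies on the sonic circle of a uniform state, and $\psi=0$, $D\psi=0$ on $\Gamma_0$. Moreover, $H^\pm=m^\pm e\otimes e$ on $\Gamma_0$ with constants $m^\pm\in\{0,1/a\}$, and $\Omega^+$ lies on the side $x>0$.
\end{lem}

\begin{proof}
On $\Gamma_0$ we have $\tau=\pm e^\perp$, so $\varphi$ is constant. Since $G=0$, so are $h$ and $c$. By \eqref{eq:grad} and \eqref{eq:H22}, $H^\pm_{12}=H^\pm_{22}=0$. Thus $H^\pm\tau=0$, and the velocity equals a constant $O$ on $\Gamma_0$. Then $|z-O|=q=c$ on $\Gamma_0$, which proves the first assertion.

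Fix a side, and let $m(y)$ be the limit of $H_{11}$ from that side. Locally uniformly in $y$, as $x\to0$,
\[
\psi_{xx}=m+o(1),\qquad \psi_x=mx+o(x),\qquad \psi_y=o(x),\qquad \psi=O(x^2).
\]
By \eqref{eq:polar}, $A_{rr}=(2-am)x+o(x)$ and $A_{r\theta}=o(x)$. Equation \eqref{eq:nd} now gives
\begin{equation}\label{eq:yy}
\psi_{yy}/x\longrightarrow m(am-1)\qquad\text{locally uniformly in }y .
\end{equation}
But $\psi/x\to0$, so $\psi_{yy}/x\to0$ as a distribution in $y$. Hence
\begin{equation}\label{eq:quant}
m(am-1)=0 ,
\end{equation}
and $m$ is constant by continuity. Finally, $DG=(am-2)w$ with $am<2$, and $w$ points toward $O$. So the subsonic side is $x>0$.
\end{proof}

\begin{lem}\label{lem:hyp}
If $m^-=0$, then $\psi\equiv0$ in $\Omega^-$ near $\Gamma_0$.
\end{lem}

\begin{proof}
Let $s=-x>0$ and $\beta=r^2(r^2-1)=2s+O(s^2)$. Since $H\to0$ as $s\to0$, \eqref{eq:L0} gives
\[
r^2\LL_0\psi=-\beta\psi_{ss}+\psi_{yy}+r\psi_s=o(1)\,(|\psi|+|\psi_s|+|\psi_y|).
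\]
Set $E=\beta\psi_s^2+\psi_y^2+\psi^2$. For small $s$,
\begin{align*}
\partial_sE&=\partial_y(2\psi_s\psi_y)+(\beta'+2r)\psi_s^2+2\psi\psi_s-2r^2\psi_s\LL_0\psi\\
&\le\partial_y(2\psi_s\psi_y)+\frac5{2s}E .
\end{align*}
Here we used $\beta'+2r=4+O(s)$, $\psi_s^2\le E/(2s)$, and $|\psi_s|(|\psi|+|\psi_y|)\le CE/\sqrt s$.

Fix a point $(0,y_0)$ of $\Gamma_0$ and a small $\sigma>0$. Let $\mathcal E(s)$ be the integral of $E$ over $|y-y_0|\le\sigma-2\sqrt s$. Since $|2\psi_s\psi_y|\le E/\sqrt s$, the endpoint terms in $\mathcal E'$ are nonpositive. So $\mathcal E'\le\frac5{2s}\mathcal E$, and $s^{-5/2}\mathcal E$ is nonincreasing.

On the other hand, $\psi=O(s^2)$, and $\psi_{yy}=O(s)$ by \eqref{eq:yy}. Interpolation gives $\psi_y=O(s^{3/2})$, and hence $\mathcal E=O(s^3)$. Therefore $\mathcal E\equiv0$.
\end{proof}

\begin{lem}\label{lem:ell}
If $m^+=0$, then $\psi\equiv0$ in $\Omega^+$ near $\Gamma_0$.
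\end{lem}

\begin{proof}
We argue in two steps.

{\bf 1}. We show that $\psi$ vanishes to infinite order at $x=0$. Let $\Theta(\varrho)$ be the supremum of $|\psi|/x^2$ over $\{0<x<\varrho^2,\,|y-y_0|<\varrho\}$. We claim that, for each $\sigma>0$, we have $\Theta(\varrho/2)\le\sigma\Theta(\varrho)$ for all small $\varrho$, locally uniformly in $y_0$.

If not, there are $\varrho_j\to0$ and points $(x_j,y_j)$ in the boxes of size $\varrho_j/2$ at which $|\psi|>\sigma\Theta(\varrho_j)x_j^2$. The functions
\[
\Psi_j(X,Y)=\frac{\psi(x_jX,\,y_j+\sqrt{x_j}\,Y)}{\Theta(\varrho_j)x_j^2}
\]
satisfy $|\Psi_j|\le X^2$ on $(0,4)\times(-1,1)$ and $|\Psi_j(1,0)|>\sigma$. Regard \eqref{eq:nd} as a linear equation for $\psi$. Since $A_{rr}=2x+o(x)$ and $A_{r\theta}=o(x)$, its rescaled coefficients converge locally uniformly to those of
\[
2X\Psi_{XX}+\Psi_{YY}-\Psi_X=0 .
\]
By interior $W^{2,p}$ estimates, a subsequence of $\Psi_j$ converges to a solution $\Psi\not\equiv0$ of this equation with $|\Psi|\le X^2$. Scaled interior estimates give $\Psi_X=O(X)$. The function $\Psi_X$ is harmonic in the variables $(\sqrt{2X},Y)$, and it vanishes to second order on $X=0$. By reflection, $\Psi_X\equiv0$. Then $\Psi\equiv0$, a contradiction.

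Iterating the claim gives $\psi=O(x^N)$ for every $N$. Interior $W^{2,p}$ and Schauder estimates for $\NN_d[\Psi]=0$ give the same for all derivatives of $\psi$.

{\bf 2}. Let $u$ be a Cartesian derivative of $\psi$. By Step 1 and \eqref{eq:vel},
\[
(1-r^2)u_{rr}+r^{-2}u_{yy}+(r^{-1}-2r)u_r=A':D^2u+\mathbf b'\cdot Du,
\]
where $A'$ and $\mathbf b'$ are smooth and vanish to infinite order at $x=0$. With $r=\sech s$, the left side equals $r^{-2}(u_{ss}+u_{yy})$, and the coefficients on the right still vanish to infinite order at $s=0$. Extend $u$, $A'$, and $\mathbf b'$ by zero to $s<0$. Near $s=0$ we obtain a smooth solution of a uniformly elliptic equation with smooth coefficients. Such a solution cannot vanish on an open set unless it vanishes identically \cite{Ar}. Thus $D\psi\equiv0$, and so $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:rigid}}]
The set $\{j\ne0\}$ is open in $\Gamma$, and by \eqref{eq:jump} it consists of exceptional points. By Lemma \ref{lem:quant}, it equals $\{|j|=1/a\}$, so it is also closed. This proves (i). Part (ii) follows from Lemmas \ref{lem:quant}--\ref{lem:ell}. If the flow is uniform on one side, then $\Gamma$ lies on its sonic circle and all points are exceptional. The last assertion therefore follows from (i) and (ii).
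\end{proof}

\section{Proof of Theorem \ref{thm:local}}
We begin with two lemmas, which are used again in \S7.

\begin{lem}\label{lem:geo}
Assume {\rm(H)}. Let $\kappa<1/a$, and let $\eps$ be small. At any point $z\in\Gamma$ where \eqref{eq:loc1} holds, $|x|\le C\eps$. Moreover, the normal pointing into $\Omega^+$ makes an angle less than $\pi/4$ with $O-z$.
\end{lem}

\begin{proof}
We have $0=G=r^2-1+O(\eps(1+r))$, so $|x|\le C\eps$. Since $|aH^-w|<q$, the vector $2w-aH^-w$ is nonzero and makes an angle less than $\pi/6$ with $w$. By \eqref{eq:grad}, it is the limit of $-DG$ from $\Omega^-$, so it is normal to $\Gamma$ and points into $\Omega^+$. Finally, $w=O-z+D\psi$.
\end{proof}

Write $A[z,t,\mathbf p]$ for the matrix $A$ at $z$ when $\psi=t$ and $D\psi=\mathbf p$.

\begin{lem}\label{lem:lim}
Let $\varphi_2+\psi_n$ be subsonic solutions in a connected open set $N$, and let $\psi_n\to\psi$ locally uniformly.
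\begin{enumerate}[\rm(i)]
\item If $P\in C^2$ and $\psi-P$ has a local minimum at $z$, then the matrix $A=A[z,\psi(z),DP(z)]$ satisfies $A\ge0$ and $A:D^2P(z)\le0$. At a local maximum, $A:D^2P(z)\ge0$.
\item If $N\subset\{r<1\}$ and $\psi\ge0$, then either $\psi>0$ or $\psi\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may make the extremum strict by a quartic perturbation of $P$. Then $\psi_n-P$ has local extrema at points $z_n\to z$. There $D\psi_n=DP$, $A>0$, and $A:D^2\psi_n=0$. Let $n\to\infty$.

(ii) Otherwise, some disc $B_\varrho(z_1)\Subset N$ lies in $\{\psi>0\}$ and has a zero of $\psi$ on its boundary. Consider an annulus $\varrho/2\le|z-z_1|\le\varrho'$ in $N$ with $\varrho'>\varrho$. Let
\[
P=\sigma\big(\exp(-k|z-z_1|^2)-\exp(-k\varrho^2)\big),
\]
with $k$ so large that $\LL_0P\ge c_0\sigma>0$ on the annulus. For small $\sigma$, the function $\psi-P$ is positive on both boundary circles, so it has a nonpositive interior minimum. There $0\le\psi\le P$, so $A=A_0+O(\sigma)$ and $A:D^2P>0$. This contradicts (i).
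\end{proof}

We also use the small perturbation theorem of Savin \cite{Sa}, in the following form. Let $F(D^2V,DV,V,Z)$, with $Z$ in a disc $B$, be nondecreasing in its first argument. Suppose that $F(0,0,0,Z)=0$, and that $F$ is $C^2$ and uniformly elliptic in a fixed neighborhood of the points $(0,0,0,Z)$. Then every viscosity solution of $F=0$ in $B$ with $\|V\|_{L^\infty}\le\eta_0$ satisfies $\|V\|_{C^2(\frac12B)}\le C$. The constants $\eta_0>0$ and $C$ depend only on $B$, the size of the neighborhood, the ellipticity constants, and the $C^2$ bound of $F$.

\begin{proof}[Proof of Theorem {\rm\ref{thm:local}}]
We argue by contradiction, in six steps.

{\bf 1}. \emph{The limit solution.} Suppose that $\varphi_n$ satisfies the hypotheses with $\eps_n\to0$, but not \eqref{eq:C}. Denote the corresponding graphs and regions by $\Gamma_n'=\{x=g_n(y)\}$ and $\RR_n$. If $H^+\ne H^-$ somewhere, then Theorem \ref{thm:rigid} and $\kappa<1/a$ give \eqref{eq:C}. Hence $H^+=H^-$, and
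\begin{equation}\label{eq:Hplus}
|H^+|\le\kappa\qquad\text{on }\Gamma'_n .
\end{equation}
By Lemma \ref{lem:geo}, $g_n\to0$ uniformly and $|g_n'|\le2$. By \eqref{eq:sub} and $\psi_n\ge-\eps_n$, the gradients $D\psi_n$ and the densities are uniformly bounded in $\RR_n$. A subsequence of $\psi_n$ therefore converges to a Lipschitz function $\psi\ge0$ on $\{0<x<R,\,|y|<R\}$, with $\psi=0$ on $x=0$ and $\sup\psi\ge\delta$. By Lemma \ref{lem:lim}(ii), $\psi>0$.

{\bf 2}. \emph{Quadratic bounds.} Since $A_{rr}>0$ in $\RR_n$, \eqref{eq:polar} gives $ar\,\partial_x\psi_n\le2x+(\gamma-1)\eps_n$. Integrating and letting $n\to\infty$, we get $\psi\le Cx^2$.

For a lower bound, let $y_1=3R/4$, $f(y)=(y_1^2-y^2)^2$, and $P=\mu x^2f(y)$. Since $f''>0$ near $\pm y_1$, there are $d_0,c_0>0$ such that
\[
\LL_0P=\mu x\Big(\big(4-2x-\tfrac2r\big)f+\frac{xf''}{r^2}\Big)\ge c_0\mu x(f+x)
\]
for $0<x\le d_0$ and $|y|\le y_1$. For small $\mu$, we have $\psi\ge P$ on the boundary of this rectangle. Suppose that $\psi-P$ has a negative minimum inside. At that point $0\le\psi\le P$, so \eqref{eq:L0} gives $|A[z,\psi,DP]-A_0|\le C\mu x(f+x)$. Also $|D^2P|\le C\mu$. Thus $A:D^2P>0$ for small $\mu$, contrary to Lemma \ref{lem:lim}(i). Hence $\psi\ge P$.

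{\bf 3}. \emph{Asymptotics.} We claim that
\begin{equation}\label{eq:asym}
\psi/x^2\to\tfrac1{2a}\qquad\text{as $x\to0$, uniformly for }|y|\le2R/3 .
\end{equation}
Fix $|y_*|\le 2R/3$, and let $k$ be the lower limit of $\psi/x^2$ as $(x,y)\to(0,y_*)$. By Step 2, $0<k<\infty$. Choose points $(d_j,y_j)$ along which this lower limit is attained, and let $\Psi_j$ be the rescaling \eqref{eq:scale} with $d=d_j$ and $y_0=y_j$. Then $\Psi_j\ge(k-o(1))X^2$ near $(1,0)$, and $\Psi_j(1,0)\to k$.

For $\sigma>0$, put $\Pi=kX^2-\sigma((X-1)^2+Y^2)$. The function $\Psi_j-\Pi$ has local minima at points tending to $(1,0)$. Apply Lemma \ref{lem:lim}(i), and let $j\to\infty$ and then $\sigma\to0$. We obtain
\[
0\ge\NN_0[kX^2](1,0)=2k(1-2ak),
\]
so $k\ge\frac1{2a}$. The same argument with maxima shows that the upper limit is at most $\frac1{2a}$. This proves \eqref{eq:asym}.

{\bf 4}. \emph{The gradient on $x=d$.} From now on, $o_*(1)$ denotes a quantity that tends to zero, uniformly in position, when first $n\to\infty$ and then $d\to0$.

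Let $\Psi^d(X)$ solve the ordinary differential equation $\NN_d[\Psi^d]=0$ with $\Psi^d(1)=\frac1{2a}$ and $(\Psi^d)'(1)=\frac1a$. By continuous dependence, $\Psi^d\to X^2/(2a)$ in $C^\infty([\frac12,\frac32])$. Let $\Psi_n$ be the rescaling \eqref{eq:scale} of $\psi_n$, with $|y_0|\le R/2$. By \eqref{eq:asym}, $V=\Psi_n-\Psi^d$ is $o_*(1)$ on the disc of radius $\frac12$ about $(1,0)$.

The function $V$ solves $\NN_d[\Psi^d+V]=0$. Near $V=0$, the matrix of second-order coefficients of this equation is close to ${\rm diag}(X,1)$. Replace this matrix by its positive part. This changes nothing near $V=0$, and nothing on the subsonic solution $\Psi_n$. Savin's theorem now applies, with constants independent of small $d$. By interpolation, $DV(1,0)=o_*(1)$. Hence
\begin{equation}\label{eq:top}
\partial_x\psi_n=\frac da+d\,o_*(1),\qquad\partial_y\psi_n=d\,o_*(1)\qquad\text{on }x=d,\ |y|\le\frac R2 .
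\end{equation}

{\bf 5}. \emph{The gradient in a thin box.} Let $T=D\psi_n\otimes D\psi_n-|D\psi_n|^2I$. Then $\di T=(\cof H)D\psi_n$ and $\di\di T=2\det H$. Take a cutoff $\chi\ge0$ supported in $\{|x|,|y|<R\}$ and equal to $1$ on $\{|x|,|y|\le R/2\}$. With $\nu$ the outer normal of $\RR_n$, two integrations by parts give
\[
2\int_{\RR_n}\chi\det H=\int_{\RR_n}T:D^2\chi+\int_{\Gamma_n'}\big(\chi(\cof H^+)D\psi_n-TD\chi\big)\cdot\nu .
\]
By \eqref{eq:Hplus} and Step 1, the right side is bounded uniformly in $n$. By \eqref{eq:H22},
\[
-\det H=(1-M^2)H_{11}^2+H_{12}^2\ge0,\qquad |AH|^2\le2c^4|\det H| ;
\]
the two inequalities also hold where $w=0$. The mass flux satisfies $D(\rho w)=\rho c^{-2}AH-\rho I$. Consequently, $\int_{\RR_n}\chi|D(\rho w)|^2\le C$.

By Fubini's theorem, there are $y_n^\pm$ with $\pm y_n^\pm\in(R/4,R/2)$ such that $\int_{g_n}^{R/2}|D(\rho w)|^2\,dx\le C$ on the lines $y=y_n^\pm$. On the parts of these lines with $x\le d$, the oscillations of $\rho w$ and of $\varphi_n$ are therefore $o_*(1)$.

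At fixed $\varphi$, we have $\partial_q(\rho q)=\rho(1-M^2)>0$ in the subsonic range. So $(\varphi,w)\mapsto(\varphi,\rho w)$ is injective on the closed subsonic range, and its inverse is uniformly continuous for $\varphi$ in a compact interval. Since $D\psi_n\to0$ on $\Gamma_n'$, it follows that $D\psi_n=o_*(1)$ on both lateral sides of the box
\[
\mathcal Q=\{g_n(y)<x<d,\ y_n^-<y<y_n^+\}.
\]
The same holds on the other two sides, by \eqref{eq:loc1} and \eqref{eq:top}. By \eqref{eq:vel}, each directional derivative of $\psi_n$ obeys the maximum principle. Hence
\begin{equation}\label{eq:box}
|\psi_n|+|D\psi_n|+|c-1|+|M-1|=o_*(1)\qquad\text{in }\overline{\mathcal Q}.
\end{equation}

{\bf 6}. \emph{The contradiction.} Fix $\lambda\in(\kappa,1/a)$. Let $h_2$ and $\varphi_*$ be the values of $h$ and $\varphi$ for the uniform state on $r=1$. For $\sigma>0$, set
\[
Z=h-h_2+\lambda(\varphi_n-\varphi_*)-\sigma y^2 ,\qquad\text{so that}\quad DZ=(\lambda I-H)w+O(\sigma).
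\]
We choose $\sigma$ small, then $d$ small, then $n$ large. We show that $Z$ has no maximum on $\overline{\mathcal Q}$.

At the point of $\Gamma'_n$ with $y=0$, we have $Z\to0$ as $n\to\infty$. On the lateral sides, $Z\le o_*(1)-\sigma R^2/16$. On $x=d$, we have
\[
h-h_2=-\psi_n-r\partial_x\psi_n-\tfrac12|D\psi_n|^2,\qquad \varphi_n-\varphi_*=\tfrac12(1-r^2)+\psi_n ,
\]
so \eqref{eq:asym} and \eqref{eq:top} give $Z\le d\,(\lambda-\frac1a+o_*(1))$. Thus the maximum is not attained on these three sides.

On $\Gamma_n'$, the vector $w$ points into $\mathcal Q$. By \eqref{eq:Hplus},
\[
w\cdot DZ\ge q^2(\lambda-\kappa)-C\sigma>0,
\]
so the maximum is not attained there either.

At an interior maximum, $DZ=0$ gives $H_{11}=\lambda+O(\sigma)$ and $H_{12}=O(\sigma)$. Lemma \ref{lem:id} and \eqref{eq:box} then give
\[
\LL Z=\lambda(1-a\lambda)+O(\sigma)+o_*(1)>0,
\]
which is impossible at a maximum. This contradiction proves the theorem.
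\end{proof}

\section{Proof of Theorem \ref{thm:spiral} for the Spiral Sonic Curves}
We reduce the equation to an ordinary differential equation, and solve it through a singular point in two different ways.

{\bf 1}. \emph{Reduction.} Let $\varphi=K-r^2f(s)$ with $s=\log r-\omega y$, and put $b=f'$. In the polar frame, $w=r\hat w$, $c^2=r^2\hat c^2$, and $H=\hat H-b'\,\hat n\otimes\hat n$, where
\begin{gather*}
\hat w=(-2f-b,\ \omega b),\qquad \hat c^2=(\gamma-1)\big(f-\tfrac12|\hat w|^2\big),\qquad \hat n=(1,-\omega),\\
\hat H=\begin{pmatrix}1-2f-3b&\omega b\\ \omega b&1-2f-b\end{pmatrix}.
\end{gather*}
With $\hat A=\hat c^2I-\hat w\otimes\hat w$, equation \eqref{eq:nd} becomes
\begin{equation}\label{eq:ode}
\mathsf D\,b'=\mathsf E,\qquad \mathsf D=\hat n\cdot\hat A\hat n,\qquad \mathsf E=\hat A:\hat H .
\end{equation}
Here $\mathsf D$ and $\mathsf E$ are polynomials in $(f,b,\omega)$. For $\omega=0$, writing $U=2f+b$, we have
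\[
\mathsf D=(\gamma-1)f-\tfrac a2U^2,\qquad \mathsf E=(1-2f-3b)\mathsf D+\hat c^2(1-U).
\]
Both vanish at $(f_0,b_0)=\big(\frac a{2(\gamma-1)},-\frac2{\gamma-1}\big)$, where $U=\hat c=1$. At this point, the differentials
\begin{equation}\label{eq:diff}
d\mathsf D=(\gamma-1)\,df-a\,dU,\qquad d\mathsf E=-2b_0\,d\mathsf D-dU
\end{equation}
are independent. So for small $\omega$ there is a common zero $(f_\omega,b_\omega)$, analytic in $\omega$.

Since $b_0\ne0$, we may use $t=f-f_\omega$ as the independent variable. Introduce $m(t)$ by
\[
b=b_\omega-t\,(2+m/b_0).
\]
Then $\mathsf D/t$ and $\mathsf E/t$ are analytic in $(t,m,\omega)$. At $t=\omega=0$, \eqref{eq:diff} gives
\[
\frac{\mathsf D}t=\frac{am-2}{b_0},\qquad \frac{\mathsf E}t=-2b_0\frac{\mathsf D}t+\frac m{b_0}.
\]
Hence, for $am\ne2$ and small $(t,\omega)$, the equation $db/dt=\mathsf E/(b\mathsf D)$ takes the form
\begin{equation}\label{eq:BB}
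t\,\frac{dm}{dt}=\Phi(t,m,\omega),\qquad \Phi(0,m,0)=\frac{m(am-1)}{2-am},
\end{equation}
with $\Phi$ analytic.

Let $m$ be continuous on $[-t_0,t_0]$ and solve \eqref{eq:BB} for $t\ne0$. Then $b$ is $C^1$, because $db/dt=-2-(m+\Phi)/b_0$. Setting $s=\int_0^tdt/b$, we obtain a $C^2$ solution $\varphi$ of \eqref{eq:nd}. It depends continuously in $C^2$ on $\omega$ and on $m\in C^0$. For $\omega=0$, we have $\psi=0$, $D\psi=0$, and $H=m(0)\,e\otimes e$ on $r=1$.

{\bf 2}. \emph{The first family.} The uniform state corresponds to $m\equiv0$, so $\Phi(t,0,0)=0$. Also $\partial_m\Phi(0,0,0)=-\frac12$. Put $\Phi_1=\Phi+m/2$. A solution of \eqref{eq:BB} is given by any fixed point of
\[
m(t,\omega)\longmapsto\int_0^1\sigma^{-1/2}\,\Phi_1\big(\sigma t,m(\sigma t,\omega),\omega\big)\,d\sigma .
\]
Both $\Phi_1$ and $\partial_m\Phi_1$ vanish at the origin. So this map is a contraction on a small ball of bounded holomorphic functions on a small bidisc. Its fixed point is real for real arguments and vanishes for $\omega=0$. This gives $\varphi_{\rm I}^\omega$.

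{\bf 3}. \emph{The second family.} We have $\Phi(0,\frac1a,0)=0$ and $\partial_m\Phi(0,\frac1a,0)=1$. Choose a small interval $J$ centered at $\frac1a$, and then small $t_0$ and $|\omega|$. We may arrange that, for $|t|\le t_0$, $\partial_m\Phi\ge\frac12$ on $J$ and $\Phi$ has opposite signs at the ends of $J$.

Solve \eqref{eq:BB} from $m(\pm t_0)=\frac1a$ toward $t=0$. In the variable $T=-\log|t|$, the equation is $dm/dT=-\Phi$. It leaves $J$ invariant and contracts distances at rate at least $\frac12$. Therefore, as $t\to0$ from either side, $m$ tends to the unique zero of $\Phi(0,\cdot,\omega)$ in $J$. For the same reason, $m$ is Lipschitz in $\omega$ in the supremum norm. This gives $\varphi_{\rm II}^\omega$.

{\bf 4}. \emph{The sonic curve.} In both families, $G=r^2\hat G(s)$, where $\hat G$ depends continuously on $\omega$ in $C^1$. For $\omega=0$, we have $\hat G=-\mathsf D$, so $\hat G(0)=0$ and $\hat G'(0)=2-am(0)>0$. For small $\omega$, it follows that $\hat G$ has exactly one zero $s_\omega$ in a fixed interval, and it changes sign there. The sonic curve is the spiral $\log r-\omega y=s_\omega$. Along it, $\varphi=K-r^2f(s_\omega)$ with $f(s_\omega)>0$. So the tangential derivative of $\varphi$ never vanishes if $\omega\ne0$, and no point is exceptional. \qed

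\begin{rem}
For $\omega\ne0$, the spiral $s=0$ is characteristic, and on it $q^2=c^2+(w\cdot\tau)^2>c^2$. Use $\varphi_{\rm I}^\omega$ in $s>0$ and $\varphi_{\rm II}^\omega$ in $s<0$. The result is a $C^{1,1}$ solution whose weak discontinuity lies strictly inside the supersonic region. At $\omega=0$, it satisfies \eqref{eq:C}. Thus the circular shape can be lost because the weak discontinuity separates from the sonic curve.
\end{rem}

\section{Shock Reflection-Diffraction with a Non-Uniform Incoming Flow}
Let $\theta_{\rm w}\in(0,\frac\pi2)$ and $e_{\rm w}=(\cos\theta_{\rm w},\sin\theta_{\rm w})$. The flow occupies the convex set
\[
\Lambda=\{\eta>0\}\cap\{\eta>\xi\tan\theta_{\rm w}\}.
\]
Its boundary consists of the wedge ray, in direction $e_{\rm w}$, and the negative $\xi$-axis. A shock with upstream flow $\varphi_1$, downstream flow $\varphi$, and downstream unit normal $\nu$ satisfies
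\begin{equation}\label{eq:RH}
\varphi=\varphi_1,\qquad \rho D\varphi\cdot\nu=\rho_1D\varphi_1\cdot\nu,\qquad D\varphi_1\cdot\nu>D\varphi\cdot\nu>0 .
\end{equation}

Fix the uniform states (1) and (2) of a supersonic regular reflection \cite{CF18}. Denote them by $\bar\varphi_1$ and $\varphi_2$, with $c_2=1$. We use only the following facts.
\begin{itemize}
\item The velocity $O=(u_2,v_2)$ of state (2) lies on the wedge ray, and $v_2>0$.
\item The affine function $\ell=\bar\varphi_1-\varphi_2$ vanishes on a straight shock from $\bar\varphi_1$ to $\varphi_2$, with downstream normal $\nu_2=D\ell/|D\ell|$.
\item This shock meets the wedge ray at a point $P_0$ with $|P_0|>|O|+1$.
\end{itemize}
Since $\ell(O)=|D\ell|\,D\varphi_2(P_0)\cdot\nu_2>0$, we have $\ell>0$ at the origin and at $O\pm e_{\rm w}$.

We consider solutions with the following structure, as in \cite[\S8]{CFGX}.
\begin{enumerate}
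\item[(R1)] $\Omega^+\subset\Lambda$ is bounded by a Jordan curve made of four arcs. These are a segment $P_3P_4$ of the wedge, where $P_3$ is the origin; the sonic curve $\Gamma=P_4P_1$; the shock $\Gs=P_1P_2$; and a segment $P_2P_3$ of the negative $\xi$-axis, with $P_2\neq P_3$. The open arcs $\Gamma$ and $\Gs$ lie in $\Lambda$, and $\Gs\cup\{P_2\}$ is $C^1$.
\item[(R2)] $\varphi\in C^1(\overline{\Omega^+})$, and its normal derivative vanishes on the two segments. Hypothesis (H) holds for $\Omega^+$, $\Gamma$, and some $\Omega^-$.
\item[(R3)] The incoming flow $\varphi_1$ is $C^1$ up to $\overline{\Gs}$, with $\rho_1>0$ and $\partial_\eta\varphi_1(P_2)=0$. Conditions \eqref{eq:RH} hold on $\Gs\cup\{P_2\}$, with $\nu$ pointing into $\Omega^+$.
\end{enumerate}

\begin{thm}\label{thm:main}
For every $\kappa\in(0,\frac1{\gamma+1})$ there is $\eps>0$, depending only on $\kappa$, $\gamma$, $\theta_{\rm w}$, and the two uniform states, with the following property. Let $\varphi$ satisfy {\rm(R1)--(R3)}, and suppose that
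\begin{align}
&|\varphi_1-\bar\varphi_1|+|D(\varphi_1-\bar\varphi_1)|\le\eps&&\text{on }\Gs,\label{eq:m1}\\
&|\varphi-\varphi_2|+|D(\varphi-\varphi_2)|\le\eps,\quad |H^-|\le\kappa&&\text{on }\Gamma.\label{eq:m2}
\end{align}
Then $\Gamma$ is a circular arc, and the supersonic flow coincides with a uniform state near $\Gamma$. Moreover, $H^+-H^-=\frac1{\gamma+1}e\otimes e$ at every point of $\Gamma$.
\end{thm}

Condition \eqref{eq:m2} holds for every $C^2$-small perturbation of state (2) in $\Omega^-$. Thus, under \eqref{eq:m1}, no such perturbation can be non-uniform up to the sonic curve.

For the rest of the proof, let $\varphi_n$ satisfy the hypotheses of Theorem \ref{thm:main} with $\eps_n\to0$, and let $\psi_n=\varphi_n-\varphi_2$. By \eqref{eq:RH} and \eqref{eq:m1},
\begin{equation}\label{eq:onshock}
\psi_n=\ell+o(1)\qquad\text{on the closed shock.}
\end{equation}

\begin{lem}\label{lem:min}
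$\liminf_{n\to\infty}\min_{\overline{\Omega_n^+}}\psi_n\ge0$.
\end{lem}

\begin{proof}
We locate a minimum point, and then estimate $\psi_n$ there.

{\bf 1}. Fix a point $z_*$ on the side of the wedge line opposite to $\Lambda$. For $\sigma>0$, the function $\psi_n-\sigma|z-z_*|^2$ has no interior minimum, by \eqref{eq:nd}. It has none on the open wedge segment either, since its inner normal derivative is negative there. Letting $\sigma\to0$, we find a minimum point $z_n$ of $\psi_n$ on one of the other three closed arcs.

On the closed segment $P_2P_3$, we have $\partial_\eta\psi_n=-v_2<0$. This excludes $P_3$ and the open segment. At $P_2$, the vector $D(\varphi_1-\varphi_n)$ is nonzero, horizontal, and normal to the shock. So the shock leaves $P_2$ vertically, and $P_2$ is excluded too. If $z_n\in\overline\Gamma$, then $\psi_n(z_n)\ge-\eps_n$. It remains to treat $z_n\in\Gs$.

{\bf 2}. At $z_n$, we have $D\psi_n=\beta\nu$ with $\beta\ge0$, and $D(\varphi_1-\varphi_n)=\alpha\nu$ with $\alpha>0$. Adding these gives $(\alpha+\beta)\nu=D\ell+o(1)$. With $\alpha_2=|D\ell|$, we obtain
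\begin{equation}\label{eq:alpha}
\nu\to\nu_2,\qquad \alpha\le\alpha_2+o(1),\qquad \beta\le C .
\end{equation}
In particular, $q\ge|z_n|-C$. On the other hand, \eqref{eq:sub} and \eqref{eq:onshock} give $q^2\le\frac{\gamma-1}{\gamma+1}|z_n|^2+C(1+|z_n|)$. So $z_n$ is bounded, and the upstream value $h_1$ of $h$ at $z_n$ tends to that of state (1).

Put $s=D\varphi_1\cdot\nu$ and $t=\rho/\rho_1>1$. By \eqref{eq:RH} and the definition of $h$,
\[
s^2=2h_1\frac{t^{\gamma-1}-1}{1-t^{-2}},\qquad \alpha=s\,(1-t^{-1}).
\]
The quotient is strictly increasing in $t$, because $t^{\gamma-1}$ is a strictly convex function of $t^{-2}$. Hence $s=\sqrt{h_1}\,\Sigma(\alpha/\sqrt{h_1})$ for a continuous increasing function $\Sigma$.

The same relation holds for the values $s_2$ and $\alpha_2$ on the straight shock. So \eqref{eq:alpha} gives $s\le s_2+o(1)$. But
\[
s=D\bar\varphi_1(z_n)\cdot\nu_2+o(1)=s_2-\ell(z_n)/\alpha_2+o(1).
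\]
Thus $\ell(z_n)\ge-o(1)$, and \eqref{eq:onshock} completes the proof.
\end{proof}

By Lemma \ref{lem:min} and \eqref{eq:sub}, on each bounded set,
\begin{equation}\label{eq:lip}
|D\psi_n|\le C\qquad\text{in }\Omega_n^+,\ \text{uniformly in }n .
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Suppose that \eqref{eq:C} fails for every $\varphi_n$. We show that $\psi_n$ then tends to zero on a region so large that the boundary conditions cannot hold.

{\bf 1}. \emph{The sonic curve.} Measure the polar angle about $O$ from $e_{\rm w}$, so that it lies in $(0,\pi)$ on $\Lambda$. By Lemma \ref{lem:geo}, $\Gamma_n$ is a graph $x=g_n(y)$ with $g_n\to0$, and $\Omega_n^+$ lies on the side of $O$. The region $\Omega_n^+$ lies to the left of its boundary when this is traversed in the order $P_3,P_4,P_1$. So the angle increases from $P_4$ to $P_1$, and $P_4\to O+e_{\rm w}$.

By \eqref{eq:m2} and \eqref{eq:onshock}, $\ell(P_1)\to0$. Along a subsequence, $\Gamma_n$ therefore converges to an arc $\bar\Gamma=\{r=1,\ 0\le y\le\bar y\}$. Here $0<\bar y<\pi$, because $\ell(O\pm e_{\rm w})>0$.

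Fix an interior point $Q\in\Lambda$ of $\bar\Gamma$ with $\ell(Q)>0$, and shift the angle so that $y=0$ at $Q$. Let $R$ be small. For $|y|<R$, follow the radius inward from $\Gamma_n$ up to $x=R$. This segment meets neither $\partial\Lambda$ nor another point of $\Gamma_n$. Nor does it meet the shock: at the first such point, $\psi_n\le CR+o(1)$ by \eqref{eq:lip}, whereas $\psi_n\ge\ell(Q)/2$ by \eqref{eq:onshock}.

So $\RR_n=\{g_n<x<R,\,|y|<R\}\subset\Omega_n^+$. Since \eqref{eq:C} fails, Theorem \ref{thm:local} and Lemma \ref{lem:min} give $\sup_{\RR_n}|\psi_n|\to0$.

{\bf 2}. \emph{Continuation.} Consider the convex set $\mathcal D=\Lambda\cap\{r<1\}\cap\{\ell>0\}$. Let $\mathcal U$ be the set of points of $\mathcal D$ with a neighborhood that lies in $\Omega_n^+$ for large $n$ and on which $\psi_n\to0$ uniformly. It is open, and it is nonempty by Step 1. We claim the following.
\begin{enumerate}
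\item[$(*)$] Let $z_0\in\overline{\mathcal U}\setminus\bar\Gamma$ and $\ell(z_0)>0$. Then, for some disc $N$ about $z_0$ and all large $n$, $N\cap\Lambda\subset\Omega_n^+$ and $N$ does not meet the closed shock.
\end{enumerate}
Indeed, take $N$ of small radius $\varrho$, with closure disjoint from $\bar\Gamma$, and fix $z_1\in N\cap\mathcal U$. If $(*)$ failed, some segment in $N$ starting at $z_1$ would first leave $\Omega_n^+$ at a point of the closed shock. There $\psi_n\le2C\varrho+o(1)$ by \eqref{eq:lip}. For small $\varrho$, this contradicts \eqref{eq:onshock}.

Now let $z_0\in\mathcal D\cap\overline{\mathcal U}$, and take $N\subset\mathcal D$. By \eqref{eq:lip}, the sequence $\psi_n$ is precompact on $N$. Each of its limits is nonnegative and has a zero, so it vanishes identically by Lemma \ref{lem:lim}(ii). Thus $\mathcal U$ is closed in $\mathcal D$, and $\mathcal U=\mathcal D$.

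{\bf 3}. \emph{The case $|O|<1$.} Choose $z_0=(\xi_0,0)$ with $\xi_0<0$, so close to the origin that $r<1$ and $\ell>0$ there. By $(*)$, a small upper half-disc $N^+$ about $z_0$ lies in $\Omega_n^+$, and its flat side lies in $P_2P_3$. By Step 2 and \eqref{eq:lip}, $\psi_n\to0$ uniformly on $\overline{N^+}$. Let
\[
P=\sigma\big(k\eta^2-\eta-(\xi-\xi_0)^2\big).
\]
Choose $k$ large and then $\sigma\in(0,v_2)$ small, so that $A[z_0,0,DP(z_0)]:D^2P>0$. This is possible because $A_0(z_0)>0$.

Shrink $N^+$ so that $P<0$ on $\overline{N^+}\setminus\{z_0\}$. Then the minimum points of $\psi_n-P$ on $\overline{N^+}$ tend to $z_0$. They do not lie on the axis, where $\partial_\eta(\psi_n-P)=\sigma-v_2<0$. So they are interior points, and $A:D^2P\le0$ at them. Letting $n\to\infty$ gives a contradiction.

{\bf 4}. \emph{The case $|O|\ge1$.} Choose $z_0\in\Lambda$ on the circle $r=1$, so close to $O-e_{\rm w}$ that $\ell(z_0)>0$ and $z_0\notin\bar\Gamma$. By $(*)$, a disc about $z_0$ lies in $\Omega_n^+$ for large $n$. On it, a subsequence of $\psi_n$ converges to some $\psi\ge0$ with $\psi(z_0)=0$. At any zero of $\psi$, Lemma \ref{lem:lim}(i) with $P=0$ gives $A_0\ge0$, that is, $r\le1$. So $\psi>0$ where $r>1$.

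Let $N$ be a smaller concentric disc, and let
\[
P=\sigma\big(r^2-1-\tfrac12|z-z_0|^2\big).
\]
The set $\partial N\cap\{P\ge0\}$ is a compact subset of $\{r>1\}$. Hence $\psi>P$ on $\partial N$ for small $\sigma>0$, while $\psi=P$ at $z_0$. For large $n$, the function $\psi_n-P$ therefore has an interior minimum. There $D^2\psi_n\ge D^2P=\sigma I$, which contradicts \eqref{eq:nd}. This completes the proof.
\end{proof}

\begin{rem}\label{rem:open}
Theorem \ref{thm:main} is false for $\kappa=\frac1{\gamma+1}$. To see this, take a solution from \cite{CF10} in $\Omega^+$; it is $C^2$ up to the open sonic arc by \cite{BCF}. Continue it across the arc by the radial solution $\varphi_{\rm II}^0$, which is defined on a whole annulus. Then (R1)--(R3), \eqref{eq:m1}, and \eqref{eq:m2} hold with $\eps=0$. However, the supersonic flow is not uniform, and there is no jump.

In this example the sonic curve is still circular, and the solutions of Theorem \ref{thm:spiral} are only local. We do not know whether a global reflection that is close to a uniform one in $\Omega^+$ can have a non-circular sonic curve. By Theorem \ref{thm:main}, along any sequence of such reflections for which the $C^1$ quantities in \eqref{eq:m1}--\eqref{eq:m2} tend to zero, $\liminf\,\sup_\Gamma|H^-|\ge\frac1{\gamma+1}$.
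\end{rem}

\end{document}
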